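\documentclass[prl,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dG}{d\Gamma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Shift of the second critical point and type of condensation for an interacting Bose gas in quasi-one-dimensional traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the second critical temperature of the Bose gas in an exponentially anisotropic cigar-shaped trap persists under a repulsive pair interaction of positive type. We compute its shift for all couplings whose mean-field energy is small compared with the transverse level spacing, and we find the macroscopic part of the one-body density matrix explicitly. Below this temperature the condensate is of type I, II or III according as the chemical potential, in units of the axial level spacing, is much smaller than, comparable to, or much larger than the logarithm of the aspect ratio.
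\end{abstract}

\pacs{05.30.Jp, 03.75.Hh}
\maketitle

\noindent 1. A three-dimensional ideal Bose gas holds at most a critical number $N_c$ of thermal particles \cite{Einstein}. Where the excess goes depends on the shape of the container \cite{Casimir}, which led van den Berg, Lewis and Pul\'e to their classification of generalized condensates \cite{vdBLP}. For an interacting gas of $N$ particles we apply it to the eigenvalues of the one-body density matrix \cite{PO}:

(i) Type I: a finite, nonzero number of eigenvalues are of order $N$.

(ii) Type II: infinitely many eigenvalues are of order $N$.

(iii) Type III: none is of order $N$, although a narrow band of states is macroscopically occupied.

In 1983 van den Berg found that exponentially anisotropic boxes have a second critical density, at which a type I condensate appears on top of one of type III \cite{vdB}. A related two-step condensation in elongated traps was described in \cite{vDK}. For the harmonic trap with $\omega_z=\omega_\perp e^{-\omega_c^2/\omega_\perp^2}$, Beau and Zagrebnov \cite{BZ1,BZ2} obtained
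\begin{equation}\label{BZ}
N_m=N_c+\frac{\omega_c^2}{\hbar\beta\omega_0^3},\qquad T_m^3+\tau^2T_m=T_c^3,
\end{equation}
where $\omega_0^3=\omega_\perp^2\omega_z$ and $\tau=\hbar\omega_c/(k_B\zeta(3)^{1/2})$. The density matrix of this ideal gas was analysed rigorously by Beau and Savoie \cite{BS}. The effect of interactions on $T_m$ was left open in \cite{BZ2}.

For the strictly one-dimensional gas there are two well-known predictions. Petrov, Shlyapnikov and Walraven \cite{PSW} used Bogoliubov theory to describe a quasi-condensate with fluctuating phase. Bouchoule, Kheruntsyan and Shlyapnikov \cite{BKS} used a local density approximation to locate its onset. The closest rigorous results concern the ground state in elongated traps \cite{LSY1}, positive temperature in a trap of fixed shape \cite{DSY}, and the convergence of quantum Gibbs states to a fixed classical field measure \cite{LNR,FKSS,DR}. They do not cover the present problem, in which the classical action diverges and a three-dimensional cloud holds a finite fraction of the particles.

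In this letter we start from the three-dimensional many-body Gibbs state and prove the interacting version of (\ref{BZ}). We also prove, in this model, the leading-order formulas predicted in \cite{PSW,BKS}. We know of no earlier proof of these statements.

\medskip
\noindent 2. We use units $k_BT=\hbar^2/2m=1$ and write $\mathbf r=(y,z)$, $y\in\mathbb R^2$. Put $a=\beta\hbar\omega_z$, $b=\beta\hbar\omega_\perp$ and $L=\ln(b/a)=\omega_c^2/\omega_\perp^2$. The one-particle Hamiltonian is
\[
h=h_\perp-\partial_z^2+\tfrac14a^2z^2,\qquad h_\perp=-\Delta_y+\tfrac14b^2|y|^2-b .
\]
The ground state $\chi$ of $h_\perp$ has energy $0$, the gap above it is $b$, and $\chi^2=(b/2\pi)e^{-b|y|^2/2}$. Let $p=|\chi\rangle\langle\chi|$ and $q=1-p$. On the bosonic Fock space consider
\[
H=\dG(h)+W,\qquad W=g\sum_{i<j}w(\mathbf r_i-\mathbf r_j),\qquad g\ge0 ,
\]
where $\dG$ denotes second quantization. The potential $w$ is fixed, even and continuous, with $w\ge0$, $\hat w\ge0$, $\int w=1$ and $\int|\mathbf r|w<\infty$. A Gaussian is an example. Let $\gamma$ be the one-body density matrix of the Gibbs state $\Gamma\propto e^{-(H-\mu\hat N)}$, with $\mu$ determined by $\tr\gamma=N$.

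As in \cite{BZ2}, all limits are for $\omega_\perp\to0$ at fixed $T$, $\omega_c$ and $N\omega_0^3$. Then $L\to\infty$ and $Lb^2$ is constant. The numbers $N$, $N_c=\zeta(3)/(ab^2)$ and $L/a=\omega_c^2/(\hbar\beta\omega_0^3)$ are of the same order, and
\[
\nu=\frac aL\,(N-N_c)
\]
is constant. The coupling $g$ depends on $\omega_\perp$. Define the one-dimensional coupling
\[
g_1=g\int w(y-y',z)\chi(y)^2\chi(y')^2\,dy\,dy'\,dz=\frac{gb}{4\pi}(1+o(1))
\]
and the scales
\[
\eta=(g_1L)^{2/3},\qquad G=\eta/a,\qquad R=\sqrt\eta/a .
\]
Here $\eta$ is the mean-field energy and $R$ is the Thomas--Fermi length. In the variable $x=z/R$ we have $h=h_\perp+\eta(-G^{-2}\partial_x^2+x^2/4)$. We assume that the mean-field energy lies between the two level spacings,
\begin{equation}\label{regime}
G\to\infty,\qquad \eta/b\to0 .
\end{equation}
Bounded $G$, which includes the ideal gas, is treated in Sec.~9. Passing to a subsequence if necessary, let
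\[
\vartheta=\lim\frac{\ln(1/\eta)}{L}\in[0,1],\qquad \kappa=\lim\frac GL\in[0,\infty],
\]
and put
\[
\sigma_*(x)=\Big(\alpha_*-\frac{x^2}4\Big)_+,\qquad \int\sigma_*=\frac83\,\alpha_*^{3/2}=(\nu-\vartheta)_+ .
\]

\smallskip
\noindent\textit{Theorem.} Under (\ref{regime}) the following hold.

(A) The first critical number is unchanged: $(a/L)\,\tr p\gamma\to\nu_+$.

(B) For every continuous $f(x)$ of compact support, $(a/L)\,\tr f\gamma\to\int f\sigma_*$. Hence a macroscopic core forms on the scale $R$ exactly when $N$ exceeds
\begin{equation}\label{Nm}
N_m=N_c+\vartheta\,\frac{\omega_c^2}{\hbar\beta\omega_0^3}.
\end{equation}

(C) In operator norm, $\|(a/L)\gamma-p\otimes\KK_\kappa\|\to0$, where
\begin{equation}\label{kernel}
\KK_\kappa(x,x')=\sqrt{\sigma_*(x)\sigma_*(x')}\,\exp\Big\{-\frac\kappa4\Big|\int_x^{x'}\frac{dt}{\sigma_*(t)}\Big|\Big\}.
\end{equation}
The kernel is zero unless $\sigma_*(x)\sigma_*(x')>0$, and $\KK_\infty=0$.

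\medskip
\noindent 3. We first collect some estimates. Constants $c,C>0$ do not depend on $\omega_\perp$. For $K>0$ write $\Phi(K)=-\tr\ln(1-e^{-K})$, $n(K)=(e^K-1)^{-1}$ and $n_2=n(1+n)$. If $B$ is bounded and self-adjoint, and $K,\,K+B\ge K'>0$, then
\begin{equation}\label{taylor}
\Phi(K+B)\le\Phi(K)-\tr Bn(K)+\|B\|^2\,\tr n_2(K').
\end{equation}
Indeed, in an eigenbasis of $K+tB$ the second derivative in $t$ is $\sum|B_{ij}|^2(n(e_i)-n(e_j))/(e_j-e_i)$. Since $n_2=-n'$ is convex, each quotient is at most $(n_2(e_i)+n_2(e_j))/2$. Since $n_2$ decreases, the min-max principle gives (\ref{taylor}).

Next let $k=-G^{-2}\partial_x^2+U$ with $U\ge\max\{1,c(1+x^2)\}$. Its eigenvalues satisfy $e_s\ge c(1+s/G)$. For $E\ge1$ put
\[
P=1(k<E),\qquad Q=1-p\otimes P,\qquad K=h_\perp+\eta k,\qquad n_Q=Q\,n(K).
\]
Note that $Q=1$ when $E=1$. For $f\perp\mathrm{Ran}\,P$ we have $|f(x)|^2\le\|f\|\|f'\|\le GE^{-1/2}\langle f,kf\rangle$. By duality,
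\begin{equation}\label{sob}
\big((1-P)k^{-1}\big)(x,x)\le GE^{-1/2}.
\end{equation}
Let $\rho(\mathbf r)$ be the density of $n_Q$ in $\mathbb R^3$, and let $\varrho(x)$ be its density per unit $x$. Then
\begin{align}
\tr n_Q&\le CL/a, & \eta^2\,\tr Qn_2(cK)&\le CG\,(E^{-1}+\eta L),\label{th1}\\
\sup\varrho&\le\frac Ca\,(E^{-1/2}+\eta^{1/2}L), & g\sup\rho&\le\frac{C\eta}L\,(E^{-1/2}+\eta^{1/2}/b).\label{th2}
\end{align}
For the part in $\mathrm{Ran}\,p$, these follow from the bound on $e_s$, from $n(e)\le1/e$ and $n_2(e)\le1/e^2$, and from (\ref{sob}). For the part in $\mathrm{Ran}\,q$, expand $n=\sum_{j\ge1}e^{-jK}$ and $n_2=\sum_{j\ge1}je^{-jK}$, and insert the heat kernel bounds
\begin{align*}
\tr e^{-j\eta k}&\le\frac C{ja}, & e^{-j\eta k}(x,x)&\le\frac{CG}{\sqrt{j\eta}},\\
\tr qe^{-jh_\perp}&\le\frac C{(jb)^2}, & (qe^{-jh_\perp})(y,y)&\le Ce^{-jb/2}\Big(b+\frac1j\Big).
\end{align*}
We have also used $g\le C\eta^{3/2}/(bL)$ and $G/R=\sqrt\eta$.

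We now turn to the interaction. For bounded integrable $\sigma(x)\ge0$ let $V_\sigma=gw*\rho_\sigma$, where $\rho_\sigma(\mathbf r)=(L/aR)\chi(y)^2\sigma(z/R)$. The scales were chosen so that
\[
0\le V_\sigma\le C\eta\|\sigma\|_\infty,\qquad pV_\sigma p=\eta\,(\delta_R*\sigma)\,p .
\]
Here $\delta_R$ is an even probability density with $\int|x|\delta_R\le C/R$, and $R\to\infty$. In particular $\int V_\sigma\rho_\sigma\le GL\|\sigma\|_2^2$. Since $\hat w\ge0$, the signed measure $\sum_i\delta_{\mathbf r_i}-\rho_\sigma$ has nonnegative energy. This is Onsager's inequality \cite{Onsager}:
\begin{equation}\label{onsager}
W\ge\dG(V_\sigma)-\tfrac12gw(0)\hat N-\tfrac12GL\|\sigma\|_2^2 .
\end{equation}
Taking $\sigma>0$ large shows that $\Gamma$ exists for every $\mu$ when $g>0$.

For $u\in H^1(\mathbb R)$ put $\psi_u=(L/a)^{1/2}\chi\otimes u$. Consider the quasi-free state with density matrix $n_Q$, displaced by the coherent amplitude $\psi_u$. By Wick's theorem and $w\ge0$, each exchange term in this state is bounded by the corresponding direct term, so
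\begin{equation}\label{trial}
\langle W\rangle\le\tfrac12GL\|u\|_4^4+g\sup\rho\,\big(2\|\psi_u\|^2+\tr n_Q\big).
\end{equation}

\medskip
\noindent 4. To locate the critical numbers we separate the pressure into that of an ideal cloud and that of a condensate, in the spirit of \cite{DSY}. Write $\mu=\alpha\eta$ and suppose $\alpha\le\alpha_1$ for a fixed $\alpha_1>0$. Put
\[
\bar\mu=\min(\mu,-\eta),\qquad\bar K=h-\bar\mu,\qquad\bar n=n(\bar K).
\]
The bounds (\ref{th1}) and (\ref{th2}) apply to $\bar n$ with $E=1$. Let $A=\{x:x^2/4\le\alpha_1+4\}$ and consider the sources
\[
B=f(x)+sp+tq+t'|\phi\rangle\langle\phi|,\qquad |f|,|s|,|t|,|t'|\le1 .
\]
Here $f$ is a fixed Lipschitz function of compact support and $\phi$ is a unit vector vanishing for $x\in A$. Let $Z(B)=\tr e^{-H+\mu\hat N+\eta\dG(B)}$ and $F=\alpha+s+f-x^2/4$. We claim that, uniformly in $\alpha\le\alpha_1$ and $\phi$,
\begin{equation}\label{pressure}
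\ln Z(B)=\Phi(\bar K)+\tr(\mu-\bar\mu+\eta B)\bar n+\tfrac12GL\|F_+\|_2^2+o(GL).
\end{equation}

For the lower bound, fix $\eps\in(0,1)$ and use the Gibbs variational principle. The trial state is the quasi-free state of $\bar n$ displaced by $\psi_u$, with $u=(F_++\eps^2)^{1/2}-\eps$. This function is uniformly Lipschitz and supported in $A$. The cloud gives the first two terms of (\ref{pressure}). The condensate gives at least
\[
-GL\int\big(G^{-2}u'^2-Fu^2+\tfrac12u^4\big)=GL\big(\tfrac12\|F_+\|_2^2+O(\eps)+o(1)\big).
\]
The last term of (\ref{trial}) is at most $CG(1+\eta^{1/2}/b)=o(GL)$. Now let $\eps\to0$.

For the upper bound, take $\sigma=(F+\eps)_+$ in (\ref{onsager}). This gives
\[
\ln Z(B)\le\Phi(K)+\tfrac12GL\|\sigma\|_2^2,\qquad K=h-\mu-\eta B+V_\sigma-\tfrac12gw(0),
\]
provided $K>0$. To check this, put $\eps'=(\eta/b)^{1/2}\to0$. Since $V_\sigma\ge0$, we have $V_\sigma\ge(1-\eps')pV_\sigma p-qV_\sigma q/\eps'$. Moreover $h\ge bq+\eta x^2/4$, $gw(0)=o(\eta)$, and $\delta_R*\sigma-\sigma\to0$ uniformly. Finally $|\phi\rangle\langle\phi|\le1_{A^c}$, and $F\le-2$ on $A^c$. Therefore
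\begin{equation}\label{gap}
K\ge\eta\big(\sigma-F-1_{A^c}-o(1)\big)p+\big(b-o(b)\big)q\ge\tfrac12\eps\eta .
\end{equation}
Together with $K\ge h-C\eta$, this gives $K\ge c_\eps(h+\eta)$. As $\|K-\bar K\|\le C\eta$, we may expand $\Phi(K)$ around $\bar K$ by (\ref{taylor}). The remainder is at most $C_\eps G(1+\eta L)=o(GL)$ by (\ref{th1}). In the first-order term we drop $-\tr V_\sigma\bar n\le0$ and note that $gw(0)\,\tr\bar n=o(GL)$. Letting $\eps\to0$ proves (\ref{pressure}).

The function $\ln Z(B)$ is convex in $B$. Apply (\ref{pressure}) to small positive and negative multiples of $B$ and compare difference quotients. Since $GL=\eta L/a$, we obtain, with the same uniformity,
\begin{equation}\label{deriv}
\frac aL\,\tr B(\gamma-\bar n)=\int(f+s)\,\sigma_0\,dx+o(1),\qquad\sigma_0=\Big(\alpha-\frac{x^2}4\Big)_+ .
\end{equation}
The ideal cloud satisfies $\tr f\bar n=o(L/a)$ by (\ref{th2}), and $\|\bar n\|\le1/\eta=o(L/a)$. It also satisfies
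\begin{equation}\label{ideal}
\frac aL\,\tr p\bar n=-\frac{\ln(1-e^{\bar\mu})}L+o(1),\qquad ab^2\,\tr q\bar n=\sum_{j\ge1}\frac{e^{j\bar\mu}}{j^3}+o(1).
\end{equation}
The first formula compares a monotone sum with its integral, with an error at most $1/\eta$ in $\tr p\bar n$. The second follows by dominated convergence in the series over $j$.

These formulas give $\tr\gamma>N$ at $\alpha=\alpha_1$ if $\alpha_1$ is large enough. Since $\tr\gamma$ increases with $\mu$, the actual chemical potential obeys $\alpha\le\alpha_1$. For this value,
\begin{equation}\label{band}
\frac aL\,\tr p\gamma=-\frac{\ln(1-e^{\bar\mu})}L+\frac83\,\alpha_+^{3/2}+o(1).
\end{equation}
Suppose (\ref{band}) has a positive limit along a subsequence. Then $\bar\mu\to0$, so $\tr q\gamma=N_c(1+o(1))$ and the limit equals $\nu$. If instead the limit is zero, then $\nu\le0$, because $\tr q\gamma\le N_c(1+o(1))$. This proves (A).

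The first term on the right of (\ref{band}) is at most $\vartheta+o(1)$, with equality when $\alpha\ge-1$. Hence $\alpha_+\to\alpha_*$. Then (\ref{deriv}) proves (B) for Lipschitz $f$, and the general case follows by approximation.

The rank-one source in (\ref{deriv}) gives $\|1_{A^c}\gamma1_{A^c}\|=o(L/a)$. Put $\gamma_A=1_A\gamma1_A$. Since $0\le\gamma\le N$, it follows that
\begin{equation}\label{local}
\|\gamma-\gamma_A\|=o(L/a),\qquad\frac aL\,\tr\gamma_A\to(\nu-\vartheta)_+ .
\end{equation}
This already proves (C) when $\nu\le\vartheta$.

\medskip
\noindent 5. We can now read off the critical temperatures. The exponent $\vartheta$ does not depend on $T$, since $g=e^{-3\vartheta L/2+o(L)}$. The equation $N=N_c$ gives the ideal-gas value of $T_c$, and $N=N_m$ gives
\begin{equation}\label{Tm}
T_m^3+\vartheta\,\tau^2\,T_m=T_c^3 .
\end{equation}
Let $N_{\rm core}$ be the number of particles in the profile $\sigma_*$, and $N_{\rm band}$ the remaining number in the transverse ground state. By (A) and (B), in the limit,
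\[
\frac{N_{\rm band}}N=\begin{cases}1-(T/T_c)^3,&T_m\le T\le T_c,\\ \vartheta\tau^2T/T_c^3,&T\le T_m,\end{cases}
\qquad
\frac{N_{\rm core}}N=\Big(1-\frac{T^3+\vartheta\tau^2T}{T_c^3}\Big)_+ .
\]
Thus (\ref{BZ}) remains exact whenever $\ln G=o(L)$, which includes part of the Thomas--Fermi regime. Stronger repulsion raises $T_m$, and the two critical temperatures merge at $\vartheta=0$. Up to $o(N)$ we have $N_m-N_c=(3a)^{-1}\ln(1/g_1^2)$, the crossover number predicted for one dimension in \cite{BKS}.

\medskip
\noindent 6. It remains to prove (C) for $\nu>\vartheta$. We begin with $\kappa=\infty$, using a relative entropy form of Hohenberg's argument \cite{Hoh,FP}. For fixed $\xi$, let $\Gamma_\xi$ be $\Gamma$ conjugated by $\exp(i\xi\sum_jx_j)$. This transformation leaves $W$ unchanged, and $\Gamma$ carries no current because $H$ is real. So the relative entropy is
\[
S(\Gamma_\xi|\Gamma)=\tr(\Gamma_\xi-\Gamma)H=\eta G^{-2}\xi^2N\le C\xi^2L/G\to0 .
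\]
By Pinsker's inequality, $\|\Gamma_\xi-\Gamma\|_1\to0$.

Formula (\ref{pressure}) with $B=1$ gives $\langle e^{\eta\hat N}\rangle\le e^{CGL}$. Hence the sectors with $\hat N>2CL/a$ contribute at most $2/\eta=o(L/a)$ to $\langle\hat N\rangle$. Cutting them off, we conclude that
\[
\|e^{i\xi x}\gamma e^{-i\xi x}-\gamma\|=o(L/a).
\]
Average this over $\xi$ with the probability density whose Fourier transform is $(1-|x|/\delta)_+$. By dominated convergence,
\[
\Big\|\gamma-\frac1\delta\int dx_0\,1_{[x_0,x_0+\delta]}\,\gamma\,1_{[x_0,x_0+\delta]}\Big\|=o(L/a).
\]
Therefore $\|\gamma_A\|\le\sup_{x_0}\tr(1_{[x_0,x_0+\delta]}\gamma_A)+o(L/a)$. Every window meets $A$ inside one of finitely many fixed intervals of length $2\delta$. By (B), the supremum is thus at most $(2\alpha_*\delta+o(1))L/a$. Letting $\delta\to0$ and using (\ref{local}) proves (C).

\medskip
\noindent 7. Now let $\kappa<\infty$. Then $G=O(L)$, $\vartheta=1$, $\eta=e^{-L+o(L)}$ and $\alpha\to\alpha_*>0$. We call a quantity \emph{negligible} if it is $O(e^{-cL})$. In this section we compare $\Gamma$ with the classical field of \cite{SSF,LNR}, with negligible errors. For $0<\eps\le1$ put
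\[
\sigma_\eps=\Big(\alpha+\eps-\frac{x^2}4\Big)_+,\qquad k_\eps=-G^{-2}\partial_x^2+\frac{x^2}4-\alpha+\sigma_\eps\ge\eps,\qquad\II_\eps(u)=\frac{GL}2\int(|u|^2-\sigma_\eps)^2 .
\]
Let $\PP_\eps$ be the centred complex Gaussian measure with covariance $(GLk_\eps)^{-1}$. The Sobolev inequality on an interval of length $1/(G(1+|x|))$ gives $|f(x)|^2\le C_\eps G(1+|x|)^{-1}\langle f,k_\eps f\rangle$, so
\begin{equation}\label{var}
\EE_\eps|u(x)|^2\le\frac{C_\eps}{L(1+|x|)} .
\end{equation}
Define the probability measure $d\PP=z_\eps^{-1}e^{-\II_\eps}d\PP_\eps$. It does not depend on $\eps$, because $d\PP_\eps/d\PP_1\propto\exp\{-GL\int(\sigma_\eps-\sigma_1)|u|^2\}$. We claim that for every normalized $\varphi\in C_c^\infty(\mathbb R)$,
\begin{equation}\label{classical}
\frac aL\,\langle\chi\otimes\varphi,\gamma\,\chi\otimes\varphi\rangle=\EE|\langle\varphi,u\rangle|^2+o(1).
\end{equation}

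Use the notation of Sec.~3 with $k=k_1$ and $E=e^{L/4}$, and set $\Lambda=E^{1/4}$. Then $K=h-\mu+\eta\sigma_1$ and $M=\mathrm{rank}\,P\le CGE$. On $\mathrm{Ran}\,Q$ we have $K\ge\eta E$, since $\eta E\le b$. For $|t|\le1$ let
\[
H_t=H-\mu\hat N-t\,\frac aL\,\dG\big(p\otimes|P\varphi\rangle\langle P\varphi|\big),\qquad Z_t=\tr e^{-H_t}.
\]
We replace the $M$ low modes by $c$-numbers. Upper and lower symbols have been used for related problems in \cite{JZ,Liang}. The Berezin--Lieb inequalities, in the form given in \cite{LSY2}, state that
\begin{equation}\label{BL}
\int du\;\mathrm{tr}_Q\,e^{-H_t^\flat(u)}\le Z_t\le\int du\;\mathrm{tr}_Q\,e^{-H_t^\sharp(u)} .
\end{equation}
Here $u\in\mathrm{Ran}\,P$, $du=\prod_sd^2\zeta_s/\pi$ with $\zeta_s$ the coordinates of $\psi_u$, and the traces are over the Fock space of $\mathrm{Ran}\,Q$. The lower symbol $H_t^\flat(u)$ is the partial expectation in the coherent state of $\psi_u$. The upper symbol is $H_t^\sharp=\exp(-\sum_s\partial_{\zeta_s}\partial_{\bar\zeta_s})H_t^\flat$.

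On the left of (\ref{BL}), take the quasi-free state of $n_Q$ as trial state and drop $-\eta\,\tr\sigma_1n_Q\le0$ from its energy. By (\ref{th2}) and (\ref{trial}), there is a negligible $\eps_*$ such that
\[
\ln\mathrm{tr}_Q\,e^{-H_t^\flat(u)}\ge\Phi(QKQ)+\tfrac12GL\|\sigma_1\|_2^2-GL\langle u,k_1u\rangle-\II_1(u)+t|\langle\varphi,u\rangle|^2-\eps_*(1+\|u\|^2).
\]

On the right of (\ref{BL}), differentiation gives $W^\sharp=W^\flat-\dG(V_{\rm d}+V_{\rm x})^\flat+\text{const}$, with a nonnegative constant. Here $V_{\rm d}$ is $gw$ convolved with the density of $p\otimes P$, and $V_{\rm x}$ has kernel $gw(\mathbf r-\mathbf r')(p\otimes P)(\mathbf r,\mathbf r')$. Both have norm at most $gw(0)M$, since $w\le w(0)$. The two symbols of the one-body part differ by its trace over the low modes. This trace is at most $M\eta E+a/L$, which is negligible.

For each $u$ we now apply (\ref{onsager}) with $\sigma=\min(|u|^2,\Lambda)$ and take the partial expectation. Put $\eps_1=3gw(0)M$ and note that $\eps_1/\eta$ is negligible. Put also $Y=V_\sigma-\eta\sigma_1-\eps_1$ and $K_Q=Q(K+Y)Q$. Up to a negligible constant,
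\begin{equation}\label{upper}
H_t^\sharp(u)\ge\langle\psi_u,(K+Y)\psi_u\rangle-\tfrac12GL\|\sigma\|_2^2-t|\langle\varphi,u\rangle|^2+\big[\dG(K_Q)+\hat c^*(QY\psi_u)+\hat c(QY\psi_u)\big],
\end{equation}
where $\hat c^*$ and $\hat c$ are the creation and annihilation operators. Completing the square shows that the bracket has partition function
\[
\exp\big\{\Phi(K_Q)+\langle QY\psi_u,K_Q^{-1}QY\psi_u\rangle\big\}.
\]
Since $K_Q\ge\eta E/2$ and $\|Y\|\le C\eta\Lambda$, the second term is at most $CGL\Lambda^2E^{-1}\|u\|^2$. In the first term we drop $V_\sigma\ge0$ and use (\ref{taylor}), (\ref{th1}) and (\ref{th2}). This bounds it by $\Phi(QKQ)$ plus a negligible number.

In the scalar part of (\ref{upper}), we have $\langle\psi_u,V_\sigma\psi_u\rangle=GL\int\sigma\,(\delta_R*|u|^2)$. Since $\|u'\|\le GE^{1/2}\|u\|$, removing $\delta_R$ costs at most
\[
CGL\Lambda R^{-1}\|(|u|^2)'\|_1\le CG^2L\Lambda R^{-1}E^{1/2}\|u\|^2 ,
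\]
and the coefficient is negligible. Finally, $|u|^2\sigma-\frac12\sigma^2=\frac12|u|^4-\frac12(|u|^2-\Lambda)_+^2$.

Collecting the two bounds and enlarging $\eps_*$, we obtain
\begin{equation}\label{sandwich}
e^{-\eps_*}\,\EE_1e^{-S_-}\le Z_t/Z_*\le e^{\eps_*}\,\EE_1e^{-S_+},
\end{equation}
where $Z_*$ does not depend on $t$ and
\begin{align*}
S_-&=\II_1(Pu)+\eps_*\|Pu\|^2-t|\langle\varphi,Pu\rangle|^2,\\
S_+&=\II_1(Pu)-\tfrac12GL\int(|Pu|^2-\Lambda)_+^2-\eps_*\|Pu\|^2-t|\langle\varphi,Pu\rangle|^2 .
\end{align*}

We compare these with $S=\II_1(u)-t|\langle\varphi,u\rangle|^2$. Let $S'$ be any of the three. Jensen's inequality gives $\EE_1e^{-S'}\ge e^{-CGL}$. Also $\EE_1e^{-2S'}\le C$. Indeed, the first two terms of $S_+$ have a nonnegative sum because $\sigma_1\le\Lambda$. The quadratic terms are small compared with $GLk_1$, and their mean is bounded because $\EE_1\|Pu\|^2\le C(1+\ln E)/L$.

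The density $D=e^{-S'}/\EE_1e^{-S'}$ therefore has $\|D\|_2\le e^{CGL}$, with norms taken under $\PP_1$. H\"older's inequality with the exponent $d=GL$ gives, for every random variable $X$,
\begin{equation}\label{holder}
\EE_1(D|X|)\le\|D\|_2^{2/d}\,\|X\|_d\le C\|X\|_d .
\end{equation}
By Jensen's inequality in both directions, $|\ln\EE_1e^{-S}-\ln\EE_1e^{-S_\pm}|\le C\|S-S_\pm\|_d$.

This norm is estimated by Gaussian moments. Let $v(x)=C/(1+|x|)$. By (\ref{var}) and (\ref{sob}), $u(x)$ and $Pu(x)$ have variance at most $v(x)$, and their difference has variance at most $\min(v,E^{-1/2})\le v^{1/2}E^{-1/4}$. Use also $(|Pu|^2-\Lambda)_+^2\le|Pu|^6/\Lambda$, and the fact that $\langle\varphi,(1-P)u\rangle$ has variance at most $1/(GLE)$. Minkowski's inequality then yields
\[
\|S-S_\pm\|_d\le CGLd^3\Big(E^{-1/8}\int v^{3/4}(v+\sigma_1)+\Lambda^{-1}\int v^3+\eps_*+E^{-1/2}\Big),
\]
which is negligible. Hence, uniformly in $|t|\le1$,
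\[
\ln(Z_t/Z_0)=\ln\EE\,e^{t|\langle\varphi,u\rangle|^2}+o(1).
\]
By (\ref{holder}), the second derivative of $\ln\EE\,e^{t|\langle\varphi,u\rangle|^2}$ is at most $C\|\langle\varphi,u\rangle\|_{4d}^4\le Cd^2/(GL)^2=C$. Convexity of $\ln Z_t$ now gives (\ref{classical}) with $P\varphi$ in place of $\varphi$ on the left. Since $\|\varphi-P\varphi\|^2\le\langle\varphi,k_1\varphi\rangle/E\to0$ and $\|\gamma\|\le N$, the claim follows.

\medskip
\noindent 8. We now compute the correlation function of the classical field. Let $r=|u|$. By the Markov property and rotation invariance, the restriction of $\PP$ to a bounded interval is a weighted planar Brownian motion. Each component has variance $G/2L$ per unit length, and the weight is
\[
\exp\Big\{-GL\int\Big[\Big(\frac{x^2}4-\alpha\Big)r^2+\frac{r^4}2\Big]dx\Big\}
\]
times functions of $r$ at the two endpoints. The weight depends only on $r$. By the skew-product representation of planar Brownian motion \cite{RY}, given $r$, a phase increment is a centred Gaussian of variance $(G/2L)\int r^{-2}dx$. Thus
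\begin{equation}\label{skew}
\EE\,u(x)\overline{u(x')}=\EE\Big[r(x)r(x')\exp\Big\{-\frac G{4L}\Big|\int_x^{x'}\frac{dt}{r(t)^2}\Big|\Big\}\Big].
\end{equation}
We need two facts about $r$.

The first is that $r^2$ concentrates on $\sigma_*$. The relative entropy of $\PP$ with respect to $\PP_\eps$ is nonnegative, so $\EE\,\II_\eps\le-\ln z_\eps$. Shift $\PP_\eps$ by $u_0=(\sigma_0+\eps^2)^{1/2}-\eps$. The Cameron--Martin formula, Jensen's inequality and (\ref{var}) give
\[
-\ln z_\eps\le GL\langle u_0,k_\eps u_0\rangle+\EE_\eps\II_\eps(u_0+u)\le GL\,(C\eps+o(1)).
\]
Here we used $\langle u_0,k_\eps u_0\rangle=G^{-2}\|u_0'\|^2+\eps\|u_0\|^2$ and $\|u_0^2-\sigma_\eps\|_2\le C\eps$. Letting $\eps\to0$, we get
\begin{equation}\label{conc}
\EE\int(r^2-\sigma_*)^2dx\to0 .
\end{equation}

The second is that the density has no deep dips, at which the phase could slip. For every compact interval $J$ on which $\sigma_*>0$, there is $c>0$ with
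\begin{equation}\label{nodip}
\PP\big(\min_Jr\le c\big)\to0 .
\end{equation}
To prove this, choose $\alpha'>0$ with $\alpha-x^2/4\ge\alpha'$ on a neighbourhood of $J$, and fix $\ell>\max\{1,\pi/(2\sqrt{\alpha'})\}$. For $x_0\in J$ consider the block $|s|\le\ell$, where $s=G(x-x_0)$, and condition on the values of $r$ at its ends. Replace the integral in the weight by a Riemann sum of mesh $\Delta$, and integrate out the phases. The values $r_i$ on the grid then have density proportional to
\[
\prod_iI_0\Big(\frac{2Lr_ir_{i+1}}\Delta\Big)\ \prod_ir_i\exp\Big\{-\frac{2Lr_i^2}\Delta+L\Delta\Big[\Big(\alpha-\frac{x_i^2}4\Big)r_i^2-\frac{r_i^4}2\Big]\Big\}.
\]
The Bessel function $I_0$ has nonnegative Taylor coefficients, so $\ln I_0(e^t)$ is convex and such densities are log-supermodular. For them the FKG inequality says that increasing functions are positively correlated \cite{FKG}. Our density equals an increasing function times the density with zero endpoint values and with $\alpha'$ in place of $\alpha-x_i^2/4$. It therefore dominates the latter stochastically, and domination persists as $\Delta\to0$.

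The comparison process is the modulus of a complex Brownian bridge with weight $\exp\{L\int(\alpha'|u|^2-|u|^4/2)ds\}$. The integral is continuous in the supremum norm and bounded above. By the theorems of Schilder and Varadhan \cite{DZ}, the weighted bridge obeys a large deviation principle with speed $L$ and good rate function $\mathcal E-\min\mathcal E$, where
\[
\mathcal E(u)=\int_{-\ell}^{\ell}\Big(|u'|^2-\alpha'|u|^2+\frac12|u|^4\Big)ds,\qquad u\in H_0^1(-\ell,\ell).
\]
The choice of $\ell$ makes $\min\mathcal E<0$. The modulus of a minimizer is again a minimizer, so it is a nonzero, nonnegative solution of $r''=(r^2-\alpha')r$. Such a solution has no interior zero. The minimizers form a compact set, so for some $c>0$ they all satisfy $r\ge2c$ on $[-1,1]$. Hence the closed event $\{\min_{|s|\le1}r\le c\}$ has probability at most $e^{-c'L}$. Covering $J$ by $O(G)=O(L)$ intervals $|s|\le1$ proves (\ref{nodip}).

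By (\ref{conc}) and $|r-\sqrt{\sigma_*}|^2\le|r^2-\sigma_*|$, we may replace the prefactor in (\ref{skew}) by $\sqrt{\sigma_*(x)\sigma_*(x')}$ after integrating against test functions. By (\ref{conc}) and (\ref{nodip}), $r^{-2}\to\sigma_*^{-1}$ in $L^1(J)$ in probability. The exponential is bounded by $1$, so dominated convergence gives $\EE|\langle\varphi,u\rangle|^2\to\langle\varphi,\KK_\kappa\varphi\rangle$.

By (\ref{classical}), the $p$-block of $(a/L)\gamma_A$ therefore converges weakly to $\KK_\kappa$. By (\ref{local}), the trace of the whole positive operator $(a/L)\gamma_A$ tends to $\int\sigma_*=\tr\KK_\kappa$. Hence the $q$-block vanishes in trace and the convergence holds in trace norm. With (\ref{local}), this completes the proof of (C).

We can now classify the condensate. For $T_m<T<T_c$ it is of type III. For $T<T_m$ there are three cases.

(i) If $\kappa=0$, then $\KK_0$ has rank one. The core is a type I condensate in the Thomas--Fermi orbital.

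(ii) If $0<\kappa<\infty$, use the variable $t=\int_0^xdx'/\sigma_*$. The factor $e^{-\kappa|t-t'|/4}$ has a strictly positive Fourier transform, so $\KK_\kappa$ has infinitely many positive eigenvalues. The core is of type II.

(iii) If $\kappa=\infty$, the core is of type III. It shows in the density profile, but no orbital is macroscopically occupied at any temperature.

In case (ii), put $X=x/(2\sqrt{\alpha_*})$ and $k_BT_{\rm ph}=(N-N_m)(\hbar\omega_z)^2/\mu$. Then $T/T_{\rm ph}\to3\kappa/(8\sqrt{\alpha_*})$, and the exponential in (\ref{kernel}) becomes
\[
\exp\Big\{-\frac{2T}{3T_{\rm ph}}\Big|\ln\frac{(1+X)(1-X')}{(1-X)(1+X')}\Big|\Big\}.
\]
This is the formula of \cite{PSW}, with the total particle number replaced by $N-N_m$.

\medskip
\noindent 9. Finally we treat the weak couplings $\lambda=g_1La^{-3/2}\to\lambda_*\in[0,\infty)$, including $g=0$. Redefine $\eta=a$, $G=1$ and $R=a^{-1/2}$. Section 3 and (\ref{ideal}) remain valid, with a factor $\lambda$ in front of $\delta_R$, $\|\sigma\|_2^2$ and $\|u\|_4^4$. Let $u_*\ge0$ minimize the Gross--Pitaevskii energy $\int(u'^2+x^2u^2/4+\lambda_*u^4/2)$ under the constraint $\|u\|^2=(\nu-1)_+$. We show that (A) holds and that
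\begin{equation}\label{GP}
\big\|(a/L)\gamma-p\otimes|u_*\rangle\langle u_*|\big\|\to0 .
\end{equation}
So (\ref{BZ}) is unchanged, and the core is of type I.

Let $\varphi_*$ be the normalized ground state of $k_*=-\partial_x^2+x^2/4+\lambda_*u_*^2$, and $e_*$ its energy. Then $u_*$ is a multiple of $\varphi_*$. Put $\Pi=1-p\otimes|\varphi_*\rangle\langle\varphi_*|$. We choose a trial state as in Sec.~4, with mean particle number exactly $N$. If $\tr n(h+a)\ge N$, take $u=0$, adjust $\bar\mu\le-a$, and set $\mu'=\bar\mu$. Otherwise take $\bar\mu=-a$, let $u$ be a nonnegative multiple of $\varphi_*$, and set $\mu'=a(e_*-\eps)$. In both cases $u\to u_*$ by (\ref{ideal}).

The state $\Gamma$ minimizes energy minus entropy at mean particle number $N$. If $\mathcal F$ is the value of this functional in the trial state, the variational principle gives
\[
a\,\tr B\gamma\le\mathcal F-\mu'N+\ln Z(B)\big|_{\mu=\mu'} .
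\]
Take $-c\Pi\le B\le c\Pi$, where $c$ is smaller than $1/2$ and than half the gap of $k_*$. Bound $\ln Z(B)$ as in Sec.~4 with $\sigma=u_*^2$, now keeping the axial kinetic energy. The gap of $k_*$, or $\bar\mu\le-a$ in the first case, again gives $K\ge\eps a/2$ as in (\ref{gap}). The cloud terms cancel against those of $\mathcal F-\mu'N$, except for $a\,\tr B\bar n$. By the equation $k_*u_*=e_*u_*$, the condensate terms cancel up to $\eps L\|u_*\|^2+o(L)$.

Using both signs of $B$ and letting $\eps\to0$, we get $\tr B(\gamma-\bar n)=o(L/a)$, uniformly in $B$. The choice $B=cq$, with (\ref{ideal}), gives (A). The choice $B=c\Pi$ shows that $\chi\otimes\varphi_*$ has occupation $(L/a)(\|u_*\|^2+o(1))$. Rank-one choices give $\|\Pi\gamma\Pi\|=o(L/a)$. By positivity of $\gamma$, these prove (\ref{GP}).

\medskip
\noindent 10. The results cover every coupling from zero up to mean-field energies small compared with $\hbar\omega_\perp$. They show that two different measurements are needed to characterize the gas. The density profile detects $T_m$ at every such coupling, through (\ref{Tm}). Interference detects the type of the core, through $T/T_{\rm ph}$. The formulas hold to leading order as the logarithm of the aspect ratio diverges, so sizeable corrections should be expected in present-day traps. We have not treated the canonical ensemble, hard-core potentials, mean-field energies comparable to $\hbar\omega_\perp$, or the width of the transition at $T_m$.

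\begin{thebibliography}{99}
\bibitem{Einstein} A. Einstein, Sitzungsber. Preuss. Akad. Wiss., p.~3 (1925).
\bibitem{Casimir} H. B. G. Casimir, in \textit{Fundamental Problems in Statistical Mechanics}, ed. E. G. D. Cohen (North-Holland, 1968), p.~188.
\bibitem{vdBLP} M. van den Berg, J. T. Lewis and J. V. Pul\'e, Helv. Phys. Acta \textbf{59}, 1271 (1986).
\bibitem{PO} O. Penrose and L. Onsager, Phys. Rev. \textbf{104}, 576 (1956).
\bibitem{vdB} M. van den Berg, J. Stat. Phys. \textbf{31}, 623 (1983).
\bibitem{vDK} N. J. van Druten and W. Ketterle, Phys. Rev. Lett. \textbf{79}, 549 (1997).
\bibitem{BZ1} M. Beau and V. A. Zagrebnov, arXiv:1002.1242.
\bibitem{BZ2} M. Beau and V. A. Zagrebnov, arXiv:1009.1511.
\bibitem{BS} M. Beau and B. Savoie, arXiv:1306.3639.
\bibitem{PSW} D. S. Petrov, G. V. Shlyapnikov and J. T. M. Walraven, Phys. Rev. Lett. \textbf{85}, 3745 (2000).
\bibitem{BKS} I. Bouchoule, K. V. Kheruntsyan and G. V. Shlyapnikov, Phys. Rev. A \textbf{75}, 031606(R) (2007).
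\bibitem{LSY1} E. H. Lieb, R. Seiringer and J. Yngvason, Commun. Math. Phys. \textbf{244}, 347 (2004).
\bibitem{DSY} A. Deuchert, R. Seiringer and J. Yngvason, Commun. Math. Phys. \textbf{368}, 723 (2019).
\bibitem{LNR} M. Lewin, P. T. Nam and N. Rougerie, arXiv:1410.0335 and arXiv:1703.09422.
\bibitem{FKSS} J. Fr\"ohlich, A. Knowles, B. Schlein and V. Sohinger, Commun. Math. Phys. \textbf{356}, 883 (2017).
\bibitem{DR} V. D. Dinh and N. Rougerie, arXiv:2412.13597.
\bibitem{Onsager} L. Onsager, J. Phys. Chem. \textbf{43}, 189 (1939).
\bibitem{Hoh} P. C. Hohenberg, Phys. Rev. \textbf{158}, 383 (1967).
\bibitem{FP} J. Fr\"ohlich and C. Pfister, Commun. Math. Phys. \textbf{81}, 277 (1981).
\bibitem{SSF} D. J. Scalapino, M. Sears and R. A. Ferrell, Phys. Rev. B \textbf{6}, 3409 (1972).
\bibitem{JZ} T. Jaeck and V. A. Zagrebnov, arXiv:1010.0425.
\bibitem{Liang} H. Liang, arXiv:2609.26518.
\bibitem{LSY2} E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. Lett. \textbf{94}, 080401 (2005).
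\bibitem{RY} D. Revuz and M. Yor, \textit{Continuous Martingales and Brownian Motion}, 3rd ed. (Springer, 1999), Ch.~V.
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. \textbf{22}, 89 (1971); S. Karlin and Y. Rinott, J. Multivariate Anal. \textbf{10}, 467 (1980).
\bibitem{DZ} A. Dembo and O. Zeitouni, \textit{Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998), Secs.~4.3 and 5.2.
\end{thebibliography}

\end{document}
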